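# Pseudomorphism coherence for arbitrary 2-monads, and the existence of universal pseudomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurski and Johnson reduce coherence for pseudomorphisms to coherence for free algebras, under hypotheses that provide a pseudomorphism classifier and colimits of algebras. We prove this reduction for every 2-monad on a 2-category with cotensors by the free isomorphism, and we give a lax counterpart. We then determine what remains of their existence theorem without the colimits. Over $\mathbf{Cat}$, a pseudomorphism classifier always yields universal pseudomorphisms, the converse fails, and some 2-monads have neither. The validity of the first implication over all locally presentable 2-categories is equivalent to weak Vopěnka's principle.

## 1. Introduction

This paper removes hypotheses from the pseudomorphism coherence theorem of Gurski and Johnson [GJ]. That theorem has two parts. One says that a universal pseudomorphism exists. The other says that formal diagrams for a pseudomorphism can be checked in a free algebra. For general 2-monads the two parts behave differently.

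**Example 1.1.** Let $FX$ be the disjoint union, over the connected components of a category $X$, of the indiscrete category whose objects are the nonempty sets of objects in that component. Then
$$TX=1+\coprod_{n\ge0}F^nX$$
is a 2-monad on $\mathbf{Cat}$. It has no pseudomorphism classifier and does not admit universal pseudomorphisms (Proposition 8.4). Nevertheless, formal diagrams for its pseudomorphisms can be checked in free algebras, by Theorem 1.2.

### General overview

Let $T$ be a 2-monad on a 2-category $\mathcal K$. A universal pseudomorphism for a 1-cell $\phi\colon C\to C'$ is a pseudomorphism $\tilde\phi\colon TC\rightsquigarrow T(C',\phi)$ freely generated by $\phi$. It comes with a strict comparison $\Delta\colon T(C',\phi)\to TC'$. We consider four conditions.

- **(A)** $T$ has a pseudomorphism classifier $Q$.
- **(B)** Every 1-cell of $\mathcal K$ has a universal pseudomorphism.
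- **(C)** The unit and counit of $Q$ at each algebra are part of an adjoint surjective equivalence in $T\text{-Alg}$.
- **(D)** Each $\Delta$ is a surjective equivalence in $T\text{-Alg}_s$.

Theorem 1.9 of [GJ] states that (A) and (B) are equivalent, and imply (C) and (D), under the following hypotheses.

1. $\mathcal K$ has pseudolimits of 1-cells.
2. $\mathcal K$ has cotensors with the free arrow $\mathbf 2$ and the free isomorphism $\mathbb I$.
3. $T\text{-Alg}_s$ has pushouts.
4. $T\text{-Alg}_s$ has coequalizers of $P$-free pairs (recalled in Section 7).

Consequently (B) and (D) hold for finitary $T$ on a complete and cocomplete $\mathcal K$ [GJ, Theorem 1.5].

### Main applications

We define formal diagrams, and their dissolutions in $TC'$, without assuming (B). The definition agrees with that of [GJ] whenever $T(C',\phi)$ exists.

**Theorem 1.2 (Coherence over Cat).** *Let $T$ be any 2-monad on $\mathbf{Cat}$ and let $\phi\colon C\to C'$ be any functor.*

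*(i) A formal diagram for pseudomorphisms commutes in every instance if and only if its dissolution commutes in $TC'$.*

*(ii) For lax morphisms, two parallel formal morphisms with source $x$ have the same dissolution if and only if they agree after precomposition with a canonical morphism $c_x$. This morphism is the identity when $x$ is free.*

*(iii) The universal pseudomorphism for $\phi$ exists if and only if there is only a set of formal objects.*

These statements are proved in Corollary 5.4 and Proposition 5.5. The next result settles how (A) and (B) are related over $\mathbf{Cat}$.

**Theorem 1.3 (Existence over Cat).** *A 2-monad on $\mathbf{Cat}$ satisfies (A) if and only if it satisfies both (B) and (4). In particular, (A) alone implies (B), (C) and (D). There are 2-monads on $\mathbf{Cat}$ satisfying*

*(i) (A) but not (3);*

*(ii) (B) but not (A);*

*(iii) neither (A) nor (B).*

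This follows from Theorem 1.4 and Propositions 8.3–8.5. By (iii), the word "finitary" cannot simply be deleted from [GJ, Theorem 1.5]. On the other hand, a 2-monad on $\mathbf{Cat}$ that preserves bijective-on-objects functors satisfies (A), by [Po] and [La, Theorem 4.10]. It therefore satisfies (B) and (D), whether or not it has a rank.

### Main technical results

We call $\mathcal K$ *locally presentable* if it is complete and cocomplete and its underlying category $\mathcal K_0$ is locally presentable. *Weak Vopěnka's principle* (WVP) [ART] states that $\mathrm{Ord}^{op}$ has no full embedding into the category of graphs.

**Theorem 1.4 (Pseudomorphism Coherence).** *Suppose $T$ is a 2-monad on a 2-category $\mathcal K$ with pseudolimits of 1-cells.*

*(i) (A) implies (C), and (B) implies (D). The second implication needs only cotensors with $\mathbb I$.*

*(ii) If (B) holds, then (A) is equivalent to (4), and (3) implies (4).*

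*(iii) (A) implies (B) in each of the following cases:*

- *(a) $T\text{-Alg}_s$ has pushouts;*
- *(b) $\mathcal K$ is locally presentable and its monomorphisms have the left lifting property against surjective equivalences;*
- *(c) $\mathcal K$ is locally presentable and WVP holds.*

*Proof.* The first implication in (i) is [BKP, Theorem 4.2]. The second is Corollary 5.3, since the pseudolimit of an identity 1-cell is a cotensor with $\mathbb I$. Part (ii) is Proposition 7.1. Given (C), case (a) is the pushout construction of [GJ, Section 7]. Cases (b) and (c) are Theorem 6.4. ∎

Theorem 1.4 contains [GJ, Theorem 1.9]. Case (b) covers $\mathbf{Cat}$, its set-indexed powers, and groupoids. Indeed, a monomorphism there is injective on objects, so a lift can be chosen on objects and extended by full faithfulness.

The set-theoretic assumption in case (c) is necessary.

**Theorem 1.5 (Sharpness).**

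*(i) WVP holds if and only if (A) implies (B) for every 2-monad on every locally presentable 2-category.*

*(ii) With no large cardinal assumption, there is a 2-monad on a complete and cocomplete 2-category that satisfies (A) but not (B).*

*(iii) With no assumption on $\mathcal K$, conditions (A) and (B) together do not imply (D).*

*Proof.* Parts (i) and (ii) follow from Theorem 6.4, Lemma 9.2 and Theorem 9.4. Part (iii) is Non-Example 5.6. ∎

### Relation to literature

Universal pseudomorphisms, $\Delta$ and dissolution are taken from [GJ]. Both proofs of (D) in that paper use an effective pseudomorphism classifier, and the last remark of its Section 8 notes that they do not appear to extend to lax morphisms. Our proof uses no classifier.

The lemmas in Part I are standard. The 2-cell of Lemma 2.2 underlies the flexibility of free algebras [BKP, Corollary 5.6] and Štěpán's lax version [St, Corollary 5.9]. Lemma 3.1 uses the argument of [BKP, Theorem 4.2]. For particular monoidal structures, the lax coherence theorems of Lewis [Le] and Malkiewich–Ponto [MP] give more information than Theorem 1.2(ii).

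Our definition of formal diagrams follows the Lawvere–Linton view of terms as natural operations. The use of power sets to destroy colimits of algebras goes back to Adámek [Ad]. Lemma 6.3 is an argument of Adámek and Rosický [AR93], combined with a theorem of Wilson [W1]. Wilson also showed that WVP is equivalent to the large cardinal principle "Ord is Woodin" [W2].

### Outline

Part I recalls the necessary 2-monad theory. Part II proves the positive results: coherence in Section 5, and existence in Sections 6 and 7. Part III constructs the counterexamples.

# Part I: Background

## 2. 2-monads

**Convention 2.1.** We work in Gödel–Bernays set theory with global choice. Hom-categories are small. Limits in a 2-category are $\mathbf{Cat}$-enriched. We write $*$ for whiskering.

A *lax $T$-map* $f\colon(X,x)\rightsquigarrow(Y,y)$ between strict algebras is a 1-cell $f$ with a constraint $f_\bullet\colon y\,Tf\Rightarrow fx$ satisfying
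$$f_\bullet*\eta_X=1,\qquad f_\bullet*\mu_X=(f_\bullet*Tx)\circ(y*Tf_\bullet).$$
It is a *$T$-map*, or pseudomorphism, if $f_\bullet$ is invertible, and *strict* if $f_\bullet$ is an identity. An *algebra 2-cell* $\alpha\colon f\Rightarrow g$ satisfies $(\alpha*x)\circ f_\bullet=g_\bullet\circ(y*T\alpha)$.

Strict maps form the 2-category $T\text{-Alg}_s$, and $T$-maps form $T\text{-Alg}$. The forgetful 2-functor $T\text{-Alg}_s\to\mathcal K$ creates limits. For $S\colon C\to Y$, we write $S^\sharp=y\,TS$ for the unique strict map with $S^\sharp\eta_C=S$.

A 1-cell $b$ is *fully faithful* if each $\mathcal K(Z,b)$ is. It is a *surjective equivalence* if it is an equivalence with a section. Equivalently, it is fully faithful and has a section.

**Lemma 2.2.** *For a lax $T$-map $g\colon TC\rightsquigarrow Y$, the 2-cell*
$$\theta_g=g_\bullet*T\eta_C\colon(g\eta_C)^\sharp\Rightarrow g$$
*is an algebra 2-cell with $\theta_g*\eta_C=1$. It is invertible if $g$ is a $T$-map, and an identity if $g$ is strict. For strict $k$ we have $k*\theta_g=\theta_{kg}$.*

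*Proof.* Whiskering the multiplication axiom for $g$ with $T^2\eta_C$ gives $\theta_g*\mu_C=g_\bullet\circ(y*T\theta_g)$. This is the algebra 2-cell condition. Since $T\eta_C\,\eta_C=\eta_{TC}\,\eta_C$, the unit axiom gives $\theta_g*\eta_C=1$. The other claims follow from the definition. ∎

**Lemma 2.3.** *Suppose $b\colon B\to A$ is strict and fully faithful, $f\colon X\rightsquigarrow A$ is a $T$-map, and $h\colon X\to B$ is a 1-cell with $bh=f$. Then $h$ has a unique $T$-map structure for which $bh=f$ as $T$-maps.*

*Proof.* There is a unique $h_\bullet$ with $b*h_\bullet=f_\bullet$, and it is invertible. The axioms hold because they hold after whiskering with $b$. ∎

The *pseudolimit* of a 1-cell $h\colon X\to Y$ is the universal triple $(p\colon L\to X,\ q\colon L\to Y,\ \lambda\colon hp\cong q)$. Its projection $p$ is a surjective equivalence.

**Lemma 2.4.** *Suppose $h\colon X\rightsquigarrow Y$ is a $T$-map whose underlying 1-cell has a pseudolimit $L$. Then $L$ has an algebra structure making $p,q$ strict and $\lambda$ an algebra 2-cell. Given $T$-maps $a\colon Z\rightsquigarrow X$, $b\colon Z\rightsquigarrow Y$ and an invertible algebra 2-cell $\alpha\colon ha\Rightarrow b$, the induced 1-cell $c\colon Z\to L$ is a $T$-map with $pc=a$ and $qc=b$.*

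*Proof.* The structure map $TL\to L$ corresponds to the triple
$$\bigl(x\,Tp,\ \ y\,Tq,\ \ (y*T\lambda)\circ(h_\bullet^{-1}*Tp)\bigr).$$
Its unit and associativity laws follow from those of $x,y$ and the two axioms for $h_\bullet$. This formula says precisely that $p,q$ are strict and $\lambda$ is an algebra 2-cell.

Lemma 2.3 makes $c$ a $T$-map with $pc=a$. Then $\alpha=\lambda*c$ is an invertible algebra 2-cell from $ha$ both to $qc$ and to $b$. The algebra 2-cell equation therefore gives $(qc)_\bullet=b_\bullet$. ∎

**Lemma 2.5.** *Suppose $\mathcal K$ has binary coproducts and a terminal object $1$, and $N$ is a 2-monad preserving binary coproducts. Then $N(-)+1$ is a 2-monad. Its algebras are $N$-algebras equipped with a strict map from the terminal algebra.*

*Proof.* Binary coproducts of $N$-algebras are formed in $\mathcal K$. Hence $X\mapsto NX+1$ is left 2-adjoint to the forgetful 2-functor $1/N\text{-Alg}_s\to\mathcal K$. The latter creates coequalizers of pairs that split in $\mathcal K$, so it is monadic. ∎

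## 3. Pseudomorphism classifiers

A *pseudomorphism classifier* is a left 2-adjoint $Q$ to the inclusion $T\text{-Alg}_s\to T\text{-Alg}$. We write $\zeta\colon X\rightsquigarrow QX$ for its unit, and $f^\bot$ for the unique strict map with $f^\bot\zeta=f$.

**Lemma 3.1.** *Suppose $\mathcal K$ has pseudolimits of 1-cells. Suppose each algebra $X$ has a $T$-map $\zeta\colon X\rightsquigarrow QX$ through which every $T$-map out of $X$ factors by a unique strict map. Then each $\zeta$ is an equivalence in $T\text{-Alg}$, and (A) holds.*

*Proof.* Put $\delta=1_X^\bot$, so that $\delta\zeta=1$. Let $L$ be the pseudolimit of $\zeta$. Lemma 2.4 gives a $T$-map $c\colon X\rightsquigarrow L$ with $pc=1$ and $qc=\zeta$. By uniqueness, $pc^\bot=\delta$ and $qc^\bot=1$. Thus $\lambda*c^\bot\colon\zeta\delta\cong1$.

Since $\zeta$ is an equivalence, the functor $T\text{-Alg}_s(QX,Y)\to T\text{-Alg}(X,Y)$ is fully faithful. It is bijective on objects by assumption, so it is an isomorphism. ∎

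# Part II: Universal pseudomorphisms

## 4. Universal pseudomorphisms as initial models

Fix a 1-cell $\phi\colon C\to C'$.

**Definition 4.1.** A *model* of $\phi$ is a triple $n=(Y,S,g)$ consisting of an algebra $Y$, a 1-cell $S\colon C'\to Y$ and a $T$-map $g\colon TC\rightsquigarrow Y$ with $g\eta_C=S\phi$. For a $T$-map $h\colon Y\rightsquigarrow Y'$, put $h\cdot n=(Y',hS,hg)$.

A *morphism* $n\to n'$ is a strict map $k$ with $k\cdot n=n'$. This defines a category $\mathrm{Mod}(\phi)$, with a distinguished object
$$n_0=(TC',\eta_{C'},T\phi).$$
*Lax models* are defined in the same way, with $g$ a lax $T$-map.

In [GJ, Section 6], a universal pseudomorphism is a model $(T(C',\phi),\kappa_\phi,\tilde\phi)$ with the following property. For every $T$-map $f\colon X\rightsquigarrow Y$ and 1-cells $R\colon C\to X$, $S\colon C'\to Y$ with $fR=S\phi$, there are unique strict maps $\bar R,\bar S$ with
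$$\bar R\eta_C=R,\qquad \bar S\kappa_\phi=S,\qquad \bar S\tilde\phi=f\bar R.$$

**Lemma 4.2.** *A universal pseudomorphism for $\phi$ is the same as an initial object of $\mathrm{Mod}(\phi)$.*

*Proof.* The first equation forces $\bar R=R^\sharp$. The other two say that $\bar S$ is a morphism to the model $(Y,S,fR^\sharp)$. Every model $(Y,S,g)$ has this form, with $f=g$ and $R=\eta_C$. ∎

When an initial model exists, $\Delta$ is its unique morphism to $n_0$. The strict map $\kappa=\kappa_\phi^\sharp$ satisfies $\Delta\kappa=1$. We use the same notation for an initial lax model, which we call a *universal lax morphism*.

## 5. Formal diagrams and the equivalence $\Delta$

The next definition applies both to models and to lax models.

**Definition 5.1.** Let $D$ be an object of $\mathcal K$, and write $n=(Y_n,S_n,g_n)$.

- A *formal diagram* of shape $D$ is a family of 1-cells $x_n\colon D\to Y_n$ with $kx_n=x_{n'}$ for every morphism $k\colon n\to n'$.
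- A *formal 2-cell* $\alpha\colon x\Rightarrow x'$ is a family $\alpha_n\colon x_n\Rightarrow x'_n$ with $k*\alpha_n=\alpha_{n'}$.
- Their *dissolutions* are $|x|=x_{n_0}$ and $|\alpha|=\alpha_{n_0}$.
- The *free* formal diagram on $z\colon D\to TC'$ is $(\kappa z)_n=S_n^\sharp z$. Free formal 2-cells are defined likewise. Thus $|\kappa z|=z$.

The families $(S_n)$, $(g_n)$ and $((g_n)_\bullet)$ are formal. Formal families are closed under restriction of shape, composition and inversion of 2-cells, and the algebra operation $(-)^\sharp$. So every diagram built from this structure is formal.

If there is an initial model, formal diagrams are exactly the 1-cells $D\to T(C',\phi)$, and dissolution is composition with $\Delta$. For a $T$-map $f\colon X\rightsquigarrow Y$ over $\mathbf{Cat}$, take $\phi=\mathrm{ob}\,f$ and let $R,S$ be the inclusions of objects. The components at $(Y,S,fR^\sharp)$ are then the formal diagrams for $f$ of [GJ, Section 10].

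**Theorem 5.2.** *Suppose $\mathcal K$ has cotensors with $\mathbb I$. For every formal diagram $x$ there is an invertible formal 2-cell*
$$c_x\colon\kappa|x|\Rightarrow x$$
*such that $|c_x|=1$, $c_{\kappa z}=1$, and*
$$\alpha\circ c_x=c_{x'}\circ\kappa|\alpha|\qquad\text{for every formal }\alpha\colon x\Rightarrow x'.\tag{$*$}$$
*If $\mathcal K$ has cotensors with $\mathbf 2$, the same holds for lax models, except that $c_x$ need not be invertible.*

*Proof.* Let $\mathbb J$ be $\mathbb I$ in the first case and $\mathbf 2$ in the second. For an algebra $Y$, the cotensor $Y^{\mathbb J}$ is an algebra. It has strict projections $d_0,d_1\colon Y^{\mathbb J}\to Y$ and a universal algebra 2-cell $\omega\colon d_0\Rightarrow d_1$, which is invertible if $\mathbb J=\mathbb I$. Let $\iota\colon Y\to Y^{\mathbb J}$ be the strict map with $\omega*\iota=1$.

Given $n=(Y,S,g)$, let $\hat g\colon TC\to Y^{\mathbb J}$ be the 1-cell with $\omega*\hat g=\theta_g$. A 2-cell between 1-cells into $Y^{\mathbb J}$ is a pair of 2-cells compatible with $\omega$. Since $\theta_g$ is an algebra 2-cell, the pair $(1,g_\bullet)$ defines a constraint on $\hat g$. This constraint is invertible if $g_\bullet$ is, and it satisfies the axioms because both components do.

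The equation $\theta_g*\eta_C=1$ gives $\hat g\eta_C=\iota S\phi$. We obtain a model $\hat n=(Y^{\mathbb J},\iota S,\hat g)$ and morphisms of models
$$S^\sharp\cdot n_0\xleftarrow{\ d_0\ }\hat n\xrightarrow{\ d_1\ }n.$$
Formality of $x$ gives $d_0x_{\hat n}=S^\sharp|x|$ and $d_1x_{\hat n}=x_n$. Define
$$(c_x)_n=\omega*x_{\hat n}\colon S^\sharp|x|\Rightarrow x_n.$$

A morphism $k\colon n\to n'$ induces a morphism $k^{\mathbb J}\colon\hat n\to\hat n'$, since $k*\theta_g=\theta_{kg}$. Also $k*\omega=\omega*k^{\mathbb J}$. Hence $c_x$ is formal. Equation $(*)$ at $n$ is the interchange law for $\omega$ and $\alpha_{\hat n}$.

Since $T\phi$ is strict, $\hat n_0=\iota\cdot n_0$. Therefore $|c_x|=\omega*\iota|x|=1$. Finally, $(\kappa z)_{\hat n}=(\iota S)^\sharp z=\iota S^\sharp z$, so $c_{\kappa z}=1$. ∎

**Corollary 5.3.** *If $\mathcal K$ has cotensors with $\mathbb I$ and $\phi$ has a universal pseudomorphism, then $\kappa$ and $\Delta$ form an adjoint surjective equivalence in $T\text{-Alg}_s$. If $\mathcal K$ has cotensors with $\mathbf 2$ and $\phi$ has a universal lax morphism, then $\kappa\dashv\Delta$ in $T\text{-Alg}_s$ with identity unit.*

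*Proof.* Let $m$ be the initial model, and let $x_n\colon m\to n$ be the unique morphism. Then $x$ is formal and $|x|=\Delta$. The 2-cell $c=(c_x)_m=\omega*x_{\hat m}\colon\kappa\Delta\Rightarrow1$ is an algebra 2-cell, because $x_{\hat m}$ is strict.

We have $\Delta*c=|c_x|=1$. Also $c*\kappa=1$, because $x_{\hat m}\kappa=(\iota\kappa_\phi)^\sharp=\iota\kappa$. These are the triangle identities. In the first case $c$ is invertible. ∎

Over $\mathbf{Cat}$, we call formal diagrams and formal 2-cells of shape $1$ *formal objects* and *formal morphisms*.

**Corollary 5.4.** *Let $T$ be any 2-monad on $\mathbf{Cat}$, and let $u,v\colon x\to x'$ be formal morphisms, for models or for lax models. Then $|u|=|v|$ if and only if $uc_x=vc_x$. For models, this holds if and only if $u=v$.*

*Proof.* Use $(*)$ in one direction and $|c_x|=1$ in the other. For models, $c_x$ is invertible. ∎

For example, Lewis's two maps $f(I)\rightrightarrows f(I)\otimes f(I)$ for a lax monoidal functor [Le] may differ, although their dissolutions agree. Here $c_x$ is the unit constraint $I'\to f(I)$, which does equalize them.

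**Proposition 5.5.** *Over $\mathbf{Cat}$, the functor $\phi$ has a universal pseudomorphism if and only if its formal objects can be indexed by a set.*

*Proof.* If there is an initial model, its objects index the formal objects.

Conversely, suppose they can be indexed by a set. By Theorem 5.2, dissolution is a bijection from formal morphisms $x\to x'$ to morphisms $|x|\to|x'|$. So formal objects and morphisms form a small category $W$, with evaluation functors $\pi_n\colon W\to Y_n$. Formal diagrams and formal 2-cells are the same as functors and natural transformations into $W$.

The formal diagram $(\pi_n^\sharp)$ defines $TW\to W$. The families $(S_n)$, $(g_n)$ and $((g_n)_\bullet)$ then define a model $m$ on $W$. All the axioms hold because they hold after each evaluation.

Each $\pi_n$ is a morphism $m\to n$, and $k\pi_n=\pi_{n'}$ for $k\colon n\to n'$. Thus $\pi_n\pi_m=\pi_n$ for all $n$, which forces $\pi_m=1$. Any $k\colon m\to n$ now satisfies $k=k\pi_m=\pi_n$. So $m$ is initial. ∎

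Some assumption on $\mathcal K$ is needed in Corollary 5.3.

**Non-Example 5.6.** Let $\mathcal K_0=\{0<1\}\times\mathbf{Set}$. Make the hom-categories out of $(0,X)$ indiscrete, and those out of $(1,X)$ discrete. Put $T(t,X)=(t,X+1)$. An algebra is a pointed set with a label $t$. The $T$-maps out of $(0,X)$ are all the 1-cells, and those out of $(1,X)$ are the pointed ones.

Thus (A) holds, with $Q(0,X)=(0,X+1)$ and $Q(1,X)=(1,X)$. For $\phi\colon(t,C)\to(t',C')$, the initial model is $(t',C'+1+1)$ if $t=0$, and $(1,C'+1)$ if $t=1$. So (B) holds.

For $\phi\colon(0,\emptyset)\to(1,\emptyset)$, the comparison $\Delta$ maps a two-element set to a one-element set, both labeled $1$. All 2-cells between such objects are identities, so $\Delta$ is not an equivalence.

## 6. Universal pseudomorphisms via limits

In this section $\mathcal K$ is complete. No colimits of algebras are assumed. A set of objects in a category is *weakly initial* if every object receives a morphism from one of its members.

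**Definition 6.1.** A *covering model* is a model $n$ together with a morphism $b\colon n\to n_0$ that is a surjective equivalence in $\mathcal K$.

**Lemma 6.2.** *Suppose there is a set of models such that every covering model receives a morphism from one of them. Then $\phi$ has a universal pseudomorphism.*

*Proof.* We first show that every model $n=(Y,S,g)$ receives a morphism from a covering model. Let $(L,p,q,\lambda)$ be the pseudolimit of $S^\sharp\colon TC'\to Y$. The triple $(\eta_{C'},S,1)$ defines $S'\colon C'\to L$. Since $S^\sharp T\phi=(g\eta_C)^\sharp$, Lemma 2.4 applied to $(T\phi,g,\theta_g)$ gives a $T$-map $g'\colon TC\rightsquigarrow L$.

The equation $\theta_g*\eta_C=1$ implies $g'\eta_C=S'\phi$. Hence $(L,S',g')$ is a model. It is covering by means of $p$, and $q$ is a morphism from it to $n$.

The given set is therefore weakly initial in $\mathrm{Mod}(\phi)$. This category is locally small. It is also complete: take the limit of the algebras, and induce $S$, $g$ and $g_\bullet$ by its universal property in $\mathcal K$. A complete, locally small category with a weakly initial set has an initial object [ML, Theorem V.6.1]. ∎

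**Lemma 6.3.** *Assume WVP. A full subcategory $\mathcal C$ of a locally presentable category that is closed under small products has a weakly initial object.*

*Proof.* Suppose not. We define $B_\alpha\in\mathcal C$ by recursion on ordinals. Put $\Pi_\alpha=\prod_{\beta<\alpha}B_\beta$, choose $Z_\alpha\in\mathcal C$ receiving no map from $\Pi_\alpha$, and set $B_\alpha=\Pi_\alpha\times Z_\alpha$.

For $\beta<\alpha$ there is a map $B_\alpha\to B_\beta$. There is no map $B_\beta\to B_\alpha$, as it would give $\Pi_\alpha\to B_\beta\to B_\alpha\to Z_\alpha$.

Every locally presentable category embeds fully into graphs [AR94, Theorem 2.65], so there is a sequence of graphs with these two properties. The nonexistence of such a sequence is semi-weak Vopěnka's principle, which is equivalent to WVP [W1]. ∎

**Theorem 6.4.** *Suppose $\mathcal K$ is locally presentable and $T$ satisfies (A). Assume either that monomorphisms in $\mathcal K$ have the left lifting property against surjective equivalences, or that WVP holds. Then $T$ satisfies (B).*

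*Proof.* Let $E=C'+_CTC$ be the pushout of $\phi$ and $\eta_C$ in $\mathcal K$. The pair $(\eta_{C'},T\phi)$ induces a 1-cell $E\to TC'$. Let $\mathcal F$ be the category of its factorizations $E\to B\to TC'$ in $\mathcal K_0$. This is a coslice of a slice of $\mathcal K_0$, so it is locally presentable [AR94, Proposition 1.57].

A covering model $(B,S,g,b)$ determines the factorization
$$E\xrightarrow{(S,g)}B\xrightarrow{\ b\ }TC'.$$
Let $\mathcal C\subseteq\mathcal F$ be the full subcategory of factorizations arising in this way. Its morphisms are not required to respect algebra structures.

*Step 1: $\mathcal C$ has a weakly initial set.*

Assume first the lifting property. For $B\in\mathcal C$, factor $E\to B$ as a strong epimorphism $E\to M$ followed by a monomorphism $M\to B$. Such factorizations exist, and $E$ has only a set of strong quotients [AR94, 1.58 and 1.61]. For each quotient that occurs, choose one $B_0\in\mathcal C$ giving it.

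If $B$ and $B_0$ give the same quotient $M$, then the square
$$\begin{array}{ccc}M&\longrightarrow&B\\ \downarrow&&\downarrow\\ B_0&\longrightarrow&TC'\end{array}$$
commutes, because $E\to M$ is epic. A diagonal filler $B_0\to B$ is a morphism of $\mathcal C$. So the chosen objects form a weakly initial set.

Now assume WVP instead. Products in $\mathcal F$ are wide pullbacks over $TC'$. A wide pullback of covering models over $n_0$ is again a model, and its projection to $TC'$ is fully faithful and has a section. Thus $\mathcal C$ is closed under products, and Lemma 6.3 applies.

*Step 2: passing to strict maps.*

For each member of the weakly initial set, choose a covering model that gives rise to it. Let $n=(B,S,g,b)$ be any covering model. By Step 1, there are a chosen $m=(B_0,S_0,g_0,b_0)$ and a 1-cell $h\colon B_0\to B$ with
$$bh=b_0,\qquad hS_0=S,\qquad hg_0=g\qquad\text{in }\mathcal K.$$
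By Lemma 2.3, $h$ is a $T$-map with $bh=b_0$. The $T$-maps $hg_0$ and $g$ both lift $T\phi$ through $b$, so they are equal by the uniqueness in that lemma. Hence $h\cdot m=n$.

It follows that $h^\bot\colon QB_0\to B$ is a morphism of models $\zeta\cdot m\to n$. The models $\zeta\cdot m$ form a set, so Lemma 6.2 completes the proof. ∎

## 7. Recovering $Q$ from universal pseudomorphisms

Assume (B), and write $PC=T(C,1_C)$. A model of $1_C$ is simply a $T$-map out of $TC$, and $\tilde1\colon TC\rightsquigarrow PC$ is the initial one. For $f\colon TC\rightsquigarrow TC'$, let $Pf$ be the strict map with $Pf\,\tilde1=\tilde1f$.

The *$P$-free pair* of an algebra $(X,x)$ is
$$P\mu_X,\ PTx\colon PTX\rightrightarrows PX.$$
Hypothesis (4) asks that each such pair have a coequalizer in the underlying category of $T\text{-Alg}_s$. The sufficiency of (4) below is proved in [GJ, Section 9] using cotensors with $\mathbf 2$.

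**Proposition 7.1.** *Suppose $\mathcal K$ has pseudolimits of 1-cells and (B) holds. Then (A) is equivalent to (4), and (3) implies (4).*

*Proof.* A strict map $k\colon PX\to Y$ coequalizes the $P$-free pair exactly when $k\tilde1\colon TX\rightsquigarrow Y$ coequalizes $\mu_X$ and $Tx$. The structure map $x$ is the coequalizer of $\mu_X$ and $Tx$ in $T\text{-Alg}$ [GJ, Section 3]. So such maps $k$ correspond, naturally in $Y$, to $T$-maps $X\rightsquigarrow Y$. Hence (4) is equivalent to the existence of the maps $\zeta$ in Lemma 3.1, and therefore to (A).

The $P$-free pair has the common section $PT\eta_X$. The pushout of two parallel maps with a common section is their coequalizer, so (3) implies (4). ∎

# Part III: Examples and non-examples

## 8. Three 2-monads on Cat

We use Lambek's lemma [Lam]: the structure map of an initial algebra for an endofunctor is invertible. We write $\mathcal P$ for the covariant power set functor.

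**Definition 8.1.** Let $\Phi$ be a 2-endofunctor of the 2-category of nonempty connected small categories. Put
$$FX=\coprod_{c\in\pi_0X}\Phi(X_c),$$
where $X_c$ denotes the component $c$. Functors related by a natural transformation agree on $\pi_0$, so $F$ is a 2-functor on $\mathbf{Cat}$. It preserves coproducts. Therefore
$$T_\Phi X=\coprod_{n\ge0}F^nX$$
is a 2-monad. Its unit is the summand $n=0$, and its multiplication identifies $F^mF^nX$ with $F^{m+n}X$.

**Lemma 8.2.** *A $T_\Phi$-algebra is a category $X$ with an arbitrary functor $\sigma_X\colon FX\to X$. A $T_\Phi$-map is a functor $f\colon X\to Y$ with an arbitrary isomorphism $\sigma_Y\,Ff\cong f\sigma_X$. It is strict exactly when this isomorphism is an identity.*

*Proof.* Write $x_n$ and $f_n$ for the restrictions of $x$ and $f_\bullet$ to $F^nX$. The axioms say that $x_0$ and $f_0$ are identities and that
$$x_{m+n}=x_m\,F^mx_n,\qquad f_{m+n}=(f_m*F^mx_n)\circ(y_m*F^mf_n).$$
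The case $m=1$ defines all $x_n$ and $f_n$ recursively from $x_1$ and $f_1$. The other cases then follow by induction on $m$. ∎

Let $\Phi_1X$ be the indiscrete category on the nonempty subsets of $\mathrm{ob}\,X$, with functors acting by direct image. Its action on 2-cells is forced.

**Proposition 8.3.** *The 2-monad $T=T_{\Phi_1}$ satisfies (B) but not (A).*

*Proof.* Let $(B,S,g,b)$ be a covering model of $\phi\colon C\to C'$. Then $B=\coprod_nB_n$, where $B_n=b^{-1}(F^nC')$. Since $b$ is strict, $\sigma_B$ maps $FB_n$ into $B_{n+1}$.

Define full subcategories $B'_n\subseteq B_n$ recursively. The objects of $B'_n$ are the objects of $B_n$ in the image of $S$ or $g$, together with those in the image of $FB'_{n-1}$ under $\sigma_B$ when $n>0$. Since $F$ preserves coproducts, $B'=\coprod_nB'_n$ is a full subalgebra of $B$. By Lemma 2.3, the model restricts to $B'$.

Choose an infinite cardinal $\nu_0\ge|\mathrm{ob}\,C'|+|\mathrm{ob}\,TC|$, and put $\nu_{n+1}=2^{\nu_n}$. By induction, $B'_n$ has at most $\nu_n$ objects. Moreover, $B'$ maps faithfully to $TC'$. So there is only a set of such restricted models up to isomorphism, and Lemma 6.2 gives (B).

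Suppose that (A) holds. By Lemma 3.1, $Q1$ is equivalent to $1$, so it is nonempty and indiscrete. An algebra structure on the indiscrete category on a nonempty set $Y$ is a function from the nonempty subsets of $Y$ to $Y$. A $T$-map from $1$ to this algebra is an element of $Y$.

Regarding that element as the value at $\emptyset$, these data amount to a function $\mathcal PY\to Y$. The strict maps preserving them are the homomorphisms of algebras for the endofunctor $\mathcal P$. Hence $Q1$ is an initial such algebra, contradicting Lambek's lemma and Cantor's theorem. ∎

**Proposition 8.4.** *The 2-monad $T=T_{\Phi_1}(-)+1$ satisfies neither (A) nor (B).*

*Proof.* By Lemma 2.5, an algebra is a $T_{\Phi_1}$-algebra with an object $y_0$ such that $\sigma\{y_0\}=y_0$. Note that $T\emptyset=1$.

Suppose $1_\emptyset$ has an initial model $W$. By Corollary 5.3, $W$ is nonempty and indiscrete. As in the previous proof, an indiscrete model is a pointed set $(Y,y_0)$ with a pointed function
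$$(\mathcal PY,\{y_0\})\to(Y,y_0).$$
So $W$ is an initial algebra for this endofunctor of pointed sets. This again contradicts Lambek's lemma and Cantor's theorem. Thus (B) fails, and then (A) fails by Theorem 6.4. ∎

Let $\Phi_2X$ be the one-object groupoid of the free abelian group on the set $\mathcal P(H_1X)$. Here $H_1X$ is the first integral homology group of the nerve of $X$. Functors related by a natural transformation induce the same map on $H_1$. So $\Phi_2$ is a 2-functor sending every 2-cell to an identity.

**Proposition 8.5.** *The 2-monad $T=T_{\Phi_2}$ satisfies (A), but $T\text{-Alg}_s$ does not have all pushouts.*

*Proof.* For an algebra $X$, let $M$ be the mapping cylinder of $\sigma_X$. Its set of objects is $\mathrm{ob}\,X+\mathrm{ob}\,FX$, and its hom-sets are pulled back from $X$ along $(1,\sigma_X)$. It comes with functors $\zeta\colon X\to M$, $j\colon FX\to M$ and an isomorphism $\lambda\colon j\cong\zeta\sigma_X$. Functors $k\colon M\to Y$ correspond bijectively to triples $(f,\ f',\ f'\cong f\sigma_X)$, by $k\mapsto(k\zeta,kj,k*\lambda)$.

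Since $\zeta$ is an equivalence and $F$ sends 2-cells to identities, $F\zeta$ is invertible. Put $\sigma_M=j(F\zeta)^{-1}$. Then $(\zeta,\lambda)$ is a $T$-map, and $k$ is strict exactly when $kj=\sigma_YF(k\zeta)$. By Lemma 8.2, strict maps $M\to Y$ thus correspond to $T$-maps $X\rightsquigarrow Y$. Lemma 3.1 gives (A).

Suppose $T\text{-Alg}_s$ has pushouts. It has an initial object, so it has coequalizers. For an object $w$ of an algebra $W$, let $\bullet_w$ be the unique object of $FW$ belonging to the component of $w$. By coequalizing two strict maps $T1\rightrightarrows T1$, we obtain an initial pair $(W,w)$ with $w=\sigma(\bullet_w)$.

The component of $w$ is a subalgebra, so by initiality it is all of $W$. Each nonempty connected algebra has exactly one object satisfying this equation, and strict maps preserve it. Therefore $W$ is an initial algebra for $\Phi_2$ on nonempty connected categories.

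Lambek's lemma gives $W\cong\Phi_2W$. Then $H_1W$ is isomorphic to the free abelian group on $\mathcal P(H_1W)$, which is impossible by cardinality. ∎

## 9. Non-example via matrices

It remains to construct 2-monads that satisfy (A) but not (B). The construction starts from the following one-dimensional data.

**Definition 9.1.** Let $\mathcal E$ be a complete and cocomplete category, with initial object $0$ and terminal object $1$. An *obstruction* in $\mathcal E$ consists of an endofunctor $H$ and an object $e$ with three properties.

(i) $Hf=Hg$ for all parallel morphisms $f,g$.

(ii) $H0=0$.

(iii) The full subcategory $\mathcal H$ of objects $Z$ admitting maps $e\to Z$ and $HZ\to Z$ has no weakly initial object.

**Lemma 9.2.** *Some complete and cocomplete category has an obstruction. If WVP fails, some presheaf category has one.*

*Proof.* Let $\Omega$ be the ordered class consisting of the ordinals $\alpha$, followed by symbols $\beta^*$ for the ordinals in reverse order:
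$$0<1<2<\cdots\quad\cdots<2^*<1^*<0^*.$$
Every subset has a supremum and an infimum, so $\Omega$ is complete and cocomplete. Put $e$ equal to the ordinal $1$, and set $H0=0$, $H\alpha=\alpha+1$ for $\alpha>0$, and $H\beta^*=\beta^*$. Then $\mathcal H$ consists of the starred elements, and it has no least member. This proves the first claim.

If WVP fails, there is a full embedding $\Gamma$ of $\mathrm{Ord}^{op}$ into the presheaf category of directed multigraphs. Let an object of $\mathcal E$ be a set $V$ with a family of multigraphs $(Z_{ab})_{a,b\in V}$. A morphism is a function $f\colon V\to V'$ with maps $Z_{ab}\to Z'_{fa,fb}$. Equivalently, an object is a multigraph with two maps to the constant presheaf on a set $V$. So $\mathcal E$ is a presheaf category.

Define a functor $G\colon\Omega\to\mathcal E$ as follows, with all unspecified entries empty.

- $G(\alpha)$ has index set $\alpha$, and entry $\Gamma_a$ at $(a,b)$ whenever $a<b$.
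- $G(\beta^*)$ has index set $\beta+1$, entry $\Gamma_a$ at $(a,b)$ whenever $a<b$, and entry $\Gamma_\beta$ at $(\beta,\beta)$.

The maps $G(\alpha)\to G(\alpha')$ are inclusions. The maps into $G(\beta^*)$ send $a$ to $\min(a,\beta)$, and act on nonempty entries by $\Gamma_a\to\Gamma_{\min(a,\beta)}$. These formulas respect composition. The functor $G$ has two properties.

*(a) If $\beta<\gamma$, there is no map $G(\beta^*)\to G(\gamma^*)$.* Such a map would send the diagonal entry $\Gamma_\beta$ to a diagonal entry, which is either empty or $\Gamma_\gamma$. In both cases we would obtain a map $\Gamma_\beta\to\Gamma_\gamma$.

*(b) If $Z$ receives a map from $G(\alpha)$ for every ordinal $\alpha$, then it receives a map from some $G(a^*)$.* Take $f\colon G(\alpha)\to Z$, with $\alpha$ of larger cardinality than the index set of $Z$. Then $fa=fb$ for some $a<b$. Restrict $f$ to $G(a+1)$, and use $\Gamma_a\to Z_{fa,fb}=Z_{fa,fa}$ on the extra diagonal entry of $G(a^*)$.

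Now define $h(Z)\in\Omega$. If the index set of $Z$ is empty, put $h(Z)=0$. Otherwise, let $h(Z)$ be the least ordinal $\alpha$ with no map $G(\alpha)\to Z$, if there is one. In the remaining case, let $h(Z)=\beta^*$ for the least ordinal $\beta$ with a map $G(\beta^*)\to Z$. Such a $\beta$ exists by (b).

A map $Z\to Z'$ forces $h(Z)\le h(Z')$, since every object mapping to $Z$ then maps to $Z'$. So $H=Gh$ is a functor satisfying (i) and (ii). Let $e=G(1)$, which maps to exactly the objects with nonempty index set.

If $Z\in\mathcal H$, then $h(Z)$ cannot be an ordinal, so $Z$ receives a map from some $G(\beta^*)$. By (a), $Z$ has no map to $G((\beta+1)^*)$. The latter object lies in $\mathcal H$, because every $G(\alpha)$ maps to it and so it falls under the last case in the definition of $h$. This proves (iii). ∎

Fix an obstruction $(H,e)$ in $\mathcal E$. A *matrix* $X$ consists of a set $V$ of rows, a set $I$ of columns, and entries $X_{vi}\in\mathcal E$. A 1-cell $X\to X'$ consists of functions $f\colon V\to V'$ and $u\colon I\to I'$, together with maps $f_{vi}\colon X_{vi}\to X'_{fv,ui}$. Between parallel 1-cells there is exactly one 2-cell if their column functions agree, and none otherwise. Call this 2-category $\mathcal M$, and put
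$$\mathcal K=\{0<1\}\times\mathcal M.$$

**Lemma 9.3.** *The 2-category $\mathcal K$ is complete and cocomplete. It is locally presentable if $\mathcal E$ is a presheaf category.*

*Proof.* It suffices to treat $\mathcal M$. Limits in $\mathcal M_0$ are formed on rows, columns and entries. Colimits are formed on rows and columns, and the entry at $(v,i)$ is the colimit of all entries of the diagram lying over $(v,i)$. The 2-cells depend only on columns, so these are also enriched limits and colimits.

Let $D$ be a nonempty connected small category. The cotensor $X^D$ has columns $I$, rows $V^{\mathrm{ob}D}$, and entries $\prod_dX_{v_d,i}$. The tensor has columns $I$, rows $\mathrm{ob}\,D\times V$, and entries $X_{vi}$. Indeed, a functor from $D$ to a hom-category is an $\mathrm{ob}\,D$-indexed family of 1-cells with a common column function. For general $D$, take products or coproducts over its components.

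If $\mathcal E$ is a presheaf category, a matrix is a presheaf with maps to the constant presheaves on two sets $V$ and $I$. So $\mathcal M_0$ is again a presheaf category. ∎

**Theorem 9.4.** *There is a 2-monad on $\mathcal K$ that satisfies (A) but not (B).*

*Proof.* Write $[Z]$ for the $1\times1$ matrix with entry $Z$. Coproducts in $\mathcal M$ are block sums, with $0$ outside the blocks.

*The 2-monad.* Let $NX$ have rows $V$, columns $I\times\mathbb N$, and entry $H^nX_{vi}$ at $(v,(i,n))$. This is a 2-monad on $\mathcal M$, with unit given by $n=0$ and multiplication by addition. Its algebras are matrices equipped with a function $s\colon I\to I$ and maps
$$\sigma_{vi}\colon HX_{vi}\to X_{v,si}.$$
Since $H0=0$, it preserves coproducts.

By Lemma 2.5, $T_1=N(-)+[1]$ is a 2-monad. A $T_1$-algebra has in addition a row $v_0$, a column $i_0$ with $si_0=i_0$, and a map $o\colon1\to X_{v_0i_0}$ compatible with $\sigma$.

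Let $T_0=(-)+[e]$. A $T_0$-algebra is a matrix with a row $v_0$, a column $i_0$ and a map $e\to X_{v_0i_0}$. Precomposing $o$ with $e\to1$ makes each $T_1$-algebra a $T_0$-algebra, and this determines a map of 2-monads $\tau\colon T_0\to T_1$.

Define $T(t,X)=(t,T_tX)$. A 1-cell $f\colon(0,X)\to(1,Y)$ is sent to $\tau_Y\,T_0f$. The monad map axioms for $\tau$ make $T$ a 2-monad on $\mathcal K$. Its algebras are pairs $(t,X)$ with $X$ a $T_t$-algebra.

All 2-cells in $\mathcal K$ are invertible, and parallel 2-cells are equal. So a $T$-map out of $(t,X)$ is just a 1-cell whose column function preserves $i_0$ and, if $t=1$, commutes with $s$.

*Condition (A).* We verify the hypothesis of Lemma 3.1. In both cases below, $QX$ has the same label $t$, the same columns and the same structure on columns as $X$.

Let $t=0$. Form $QX$ by adding a new distinguished row, with entry $e$ in column $i_0$ and $0$ elsewhere. The structure map from $e$ is the identity. A strict map out of $QX$ has prescribed values on the new row, and its restriction to $X$ is an arbitrary $T$-map.

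Let $t=1$. Again add a new distinguished row, now with entry $1$ in column $i_0$ and $0$ elsewhere. Its structure maps are forced. On the old rows, put
$$(QX)_{vi}=X_{vi}+\coprod_{sj=i}HX_{vj}.$$
Let $\zeta\colon X\to QX$ include the first summands. Each $\zeta_{vi}$ has a retraction, given by $\sigma$ on the remaining summands. Property (i) of $H$ then shows that $H\zeta_{vi}$ is invertible. Give $QX$ the structure maps
$$H(QX)_{vj}\xrightarrow{(H\zeta_{vj})^{-1}}HX_{vj}\longrightarrow(QX)_{v,sj},$$
where the second arrow is the coproduct injection.

Let $f\colon X\rightsquigarrow Y$ be a $T$-map with column function $u$, and consider an extension of $f$ along $\zeta$. It commutes with the structure maps on the old rows exactly when it equals $\sigma^Y_{fv,uj}\,Hf_{vj}$ on each summand $HX_{vj}$. A strict extension must also send the new row to the distinguished row of $Y$ by the map $o$, and this assignment is compatible with $\sigma$. So $f$ has exactly one strict extension, and (A) holds.

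*Failure of (B).* Let $\emptyset$ be the matrix with no rows or columns, and take $\phi\colon(0,\emptyset)\to(1,\emptyset)$. Since $T(0,\emptyset)=(0,[e])$, a model of $\phi$ is a $T_1$-algebra $Y$ together with a row $v$ and a map $e\to Y_{vi_0}$.

Because $si_0=i_0$, there is also a map $\sigma_{vi_0}\colon HY_{vi_0}\to Y_{vi_0}$. Hence $Y_{vi_0}\in\mathcal H$. Every $Z\in\mathcal H$ occurs in this way: take one column and two rows $v_0,v$, with entries $1$ and $Z$.

A morphism of models induces a map between the entries $Y_{vi_0}$. An initial model would therefore give a weakly initial object of $\mathcal H$, contrary to property (iii). By Lemma 4.2, $\phi$ has no universal pseudomorphism. ∎
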